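# Connecting Inflation with Several Early Dark Energy Epochs and Late Dark Energy: Classical Solutions of a Scale Invariant Multi-Field TMT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a scale invariant Two Measures Theory (TMT) with $n\ge2$ scalar fields, whose effective potential has $n+1$ flat regions. It contains the potential proposed by Guendelman, Herrera and Benisty for inflation, early dark energy and late dark energy. We obtain the following results. (i) A single classical solution starts in slow roll inflation, passes through $n-1$ epochs of early dark energy and ends in late dark energy. It needs neither tunneling nor a trigger. (ii) The energy fractions of the early epochs can be prescribed independently, within explicit ranges when the exponentials are steep. (iii) Each epoch is then followed by a decay as $a^{-6}$, with an explicit error bound. (iv) For nearly aligned exponents, isocurvature perturbations are suppressed and $n_s\simeq1-2/N_*$. (v) Dark matter is exactly canonical dust, with no fifth force, at all densities and field values. This requires a change of the dust coupling. With the original coupling, a solution going from a screened matter era to acceleration must meet a degenerate constraint or a gradient instability.

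## I. Introduction

The standard description of the universe contains two periods of accelerated expansion, inflation and the present one. The $H_0$ tension has motivated a further component, early dark energy (EDE), which is briefly important before recombination and then dilutes quickly [1]. A theory that obtains all three from one scalar sector has to answer two questions:

- Does a single solution pass through these epochs in the right order, with the right amount of early dark energy?
- Does matter behave as ordinary dust along the whole of that solution?

Joining inflation to the present acceleration is the idea of quintessential inflation [2]. Scale invariant theories with metric independent measures of integration realize it naturally, because spontaneous breaking of the symmetry produces potentials with several flat regions [3,4].

Guendelman, Herrera and Benisty [5] studied a two-field model with three flat regions, and an $R^2$ term was later included [6]. They treated the two dark energy regions separately and left the transition between them open. Their dust is canonical at special values of one field. It is also approximately canonical at high density, by the mechanism of Guendelman and Kaganovich [7]. The closest work to ours is that of Guendelman, Herrera and Labraña [8]. They connect the two dark energy regions by bubble nucleation, following Niedermann and Sloth [9], with the dilution of matter as the trigger.

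Outside TMT, recurrent dark energy was proposed in Refs. [10,11]. Step-like potentials that include inflation appear in Ref. [12], and a Gauss–Bonnet unification in Ref. [13]. Single-field unifications of early and late dark energy are studied in Refs. [14,15]. Sengupta, Stojkovic and Riess [16] recently evolved an axion ladder with three transient epochs numerically, from displacements chosen after inflation.

In this paper we answer both questions affirmatively. We prove that one classical solution connects inflation, any number of early dark energy epochs of prescribed strength, and late dark energy. The barrier between the two lower flat regions of Ref. [5] is no obstacle, since the fields arrive from above it.

The paper is organized as follows. Section II gives the action. Section III describes the flat regions and the inflationary stage. Section IV contains the main result, and Section V treats perturbations. Section VI explains why the dust coupling has to be changed, and Section VII is a discussion. We set $16\pi G=1$ and write $x_+=\max(x,0)$.

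## II. Gravity-Matter Formalism with $n$ Scalar Fields

We take the action

$$
S=\int d^4x\,\Phi_1\Big[R-\tfrac12g^{\mu\nu}\partial_\mu\varphi\cdot\partial_\nu\varphi-V_1\Big]+\int d^4x\,\Phi_2\Big[V_2+\frac{\Phi_3}{\sqrt{-g}}\Big]+S_m ,\tag{1}
$$

with the following ingredients.

- The densities $\Phi_{1,2,3}$ are the dual field strengths of three independent three-forms. The curvature $R$ is that of the first order formalism.
- The fields $\varphi\in\mathbb R^n$ have the potentials
$$
V_1=\sum_{j=1}^nf_j\,e^{\alpha_j\cdot\varphi},\qquad V_2=\sum_{j=1}^ng_j\,e^{2\alpha_j\cdot\varphi},\tag{2}
$$
where $f_j,g_j>0$ and the vectors $\alpha_j$ are linearly independent. Reference [5] has $n=2$ and $\alpha_1\perp\alpha_2$.
- Dust of proper number density $\mathcal N$ is described by
$$
S_m=-m_0\int d^4x\,\big(\Phi_1e^{-\psi/2}+b\,e^{\psi/2}\sqrt{-g}\big)\,\mathcal N,\qquad b>0 .\tag{3}
$$
In Ref. [5], $\psi$ is a multiple of the dilaton. Here it is an independent field with no kinetic term.

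The action is invariant under $g_{\mu\nu}\to\lambda g_{\mu\nu}$, $\Phi_1\to\lambda\Phi_1$, $\Phi_2\to\lambda^2\Phi_2$, with $\psi$ and every $\alpha_j\cdot\varphi$ shifted by $-\ln\lambda$.

The three-form equations state that the $\delta S/\delta\Phi_i$ are constants, which we call $-M_1$, $-M_2$ and $\chi_2$. Equivalently, we may vary the $\Phi_i$ freely after adding $M_1\Phi_1+M_2\Phi_2-\chi_2\Phi_3$ to the Lagrangian. Then $\Phi_3$ imposes $\Phi_2=\chi_2\sqrt{-g}$.

Put $\chi_1=\Phi_1/\sqrt{-g}>0$ and $\bar g_{\mu\nu}=\chi_1g_{\mu\nu}$. The number density in this Einstein frame is $\nu=\chi_1^{-3/2}\mathcal N$, and the Lagrangian is

$$
L=\bar R-\tfrac12(\partial\varphi)^2-W-\nu\,m(z),\qquad z=\frac{b\,e^{\psi}}{\chi_1},\tag{4}
$$

$$
W=\frac{V_1-M_1}{\chi_1}-\frac{\chi_2(V_2+M_2)}{\chi_1^2},\qquad m(z)=m_0\sqrt b\,\big(z^{1/2}+z^{-1/2}\big).\tag{5}
$$

Wherever there is dust, the equation of $\psi$ gives $z=1$. This is the decoupling condition of Ref. [5], which has now become a field equation. The dust therefore drops out of the equation of $\chi_1$. That equation gives $\chi_1=2\chi_2(V_2+M_2)/(V_1-M_1)$, and $W$ becomes

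$$
U(\varphi)=\frac{(V_1-M_1)^2}{4\chi_2(V_2+M_2)} .\tag{6}
$$

Thus we have Einstein gravity, canonical scalars with potential $U$, and geodesic dust of constant mass $2m_0\sqrt b$. No homogeneity or high density limit has been used. Conformally coupled radiation is unaffected by the change of frame.

We take $\chi_2,M_2>0$ and $M_1<0$, so that $\chi_1>0$ for all $\varphi$. The choice $M_1>0$ of Ref. [5] would make $\chi_1$ negative during inflation.

## III. Flat Regions of the Effective Potential

### A. Heights of the flat regions

Define $\alpha_0=0$, $x_0=\sqrt{M_2}$, $x_j=\sqrt{g_j}\,e^{\alpha_j\cdot\varphi}$, and the unit vector $y=x/|x|\in\mathbb R^{n+1}$. Equation (6) becomes

$$
\sqrt U=\sum_{j=0}^n\sqrt{U_j}\;y_j,\qquad U_0=\frac{M_1^2}{4\chi_2M_2},\qquad U_j=\frac{f_j^2}{4\chi_2g_j}.\tag{7}
$$

There is a flat region of height $U_j$ wherever $x_j$ dominates sufficiently, and $U\ge\min_jU_j$ everywhere. Differentiation gives

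$$
\nabla U=2\sqrt U\sum_j\alpha_j\,y_j\big(\sqrt{U_j}-\sqrt U\,y_j\big).\tag{8}
$$

We fix $0<\delta\le1/2$ and assume the hierarchy

$$
U_{j+1}\le\frac{\delta^2}{8}\,U_j .\tag{9}
$$

For $\delta=1/2$ this is a factor of 32 between successive heights. We shall use

$$
\Lambda_k=\sum_{j\ge k}U_j,\qquad d_k=\frac1\delta\sum_{l>k}\Lambda_l,\qquad R_k=\Lambda_{k+1}+2d_k ,\tag{10}
$$

with $d_n=R_n=0$. Summing geometric series of ratio $\delta^2/8\le1/32$, we find

$$
\Lambda_k\le\frac{2\delta}{31}\,U_{k-1},\qquad R_k\le\frac{\delta}{3}\,U_k .\tag{11}
$$

### B. Slope between the flat regions

By linear independence, there are a unique unit vector $u$ and a unique $\kappa>0$ such that

$$
u\cdot\alpha_j=j\kappa,\qquad j=1,\dots,n .\tag{12}
$$

For the model of Ref. [5], $\kappa^{-2}=|\alpha_1|^{-2}+4|\alpha_2|^{-2}$. We now show that the single direction $u$ leads down every step.

Introduce

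$$
C_l=\sum_{j\ge l}y_j^2,\qquad S_l=\sum_{j\ge l}\sqrt{U_j}\,y_j,\qquad T_l=\sqrt U-S_l .
$$

Then Eq. (8) gives

$$
-u\cdot\nabla U=\kappa\sum_{l=1}^nG_l,\qquad G_l=2UC_l-2\sqrt U S_l=2\sqrt U\,\big[T_lC_l-S_l(1-C_l)\big].\tag{13}
$$

By the Cauchy–Schwarz inequality $S_l\le\sqrt{\Lambda_lC_l}$. The first form of $G_l$ therefore gives, at every point,

$$
G_l\ge-\tfrac12\Lambda_l,\qquad G_l\ge UC_l-\Lambda_l .\tag{14}
$$

Suppose now that $U\le(1-\delta)U_{l-1}$. Since $\sqrt U\ge T_l\ge\sqrt{U_{l-1}(1-C_l)}$, we have $C_l\ge\delta$. Using $\Lambda_l/U_{l-1}\le\delta/4\le C_l/4$, we also have

$$
S_l(1-C_l)\le T_l\sqrt{C_l\Lambda_l/U_{l-1}}\le\tfrac12T_lC_l .
$$

Hence $G_l\ge\delta\sqrt U\,T_l\ge0$. If $\Lambda$ is any number with $S_l^2\le\Lambda$, then

$$
\sqrt U\,T_l\ge\sqrt U\big(\sqrt U-\sqrt\Lambda\big)_+\ge\tfrac12(U-\Lambda)_+ .
$$

We use this for $l=k$, positivity for $l<k$, and Eq. (14) for $l>k$. The result is

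$$
-u\cdot\nabla U\ge\frac{\kappa\delta}{2}\big[(U-\Lambda)_+-d_k\big]\qquad\text{if }\ U\le(1-\delta)U_{k-1},\quad S_k^2\le\Lambda .\tag{15}
$$

One may always take $\Lambda=\Lambda_k$. When $y_k=0$ one may take $\Lambda=\Lambda_{k+1}$.

### C. Cosmological equations and final states

In a spatially flat expanding universe write $v=\dot\varphi$ and $\rho_\varphi=\frac12|v|^2+U$. The fluid density is $\rho_f=\rho_r+\rho_m$, and $6H^2=\rho=\rho_\varphi+\rho_f$. The equations of motion are

$$
\dot y_j=y_j\Big(\alpha_j-\sum_iy_i^2\alpha_i\Big)\cdot v,\qquad \dot v=-(3H+\Gamma)v-\nabla U,\tag{16}
$$

$$
\dot\rho_r+4H\rho_r=(1-\xi)\Gamma|v|^2,\qquad \dot\rho_m+3H\rho_m=\xi\,\Gamma|v|^2 .\tag{17}
$$

As usual [17], a friction term models particle creation after inflation, with $0<\xi<1$. We allow any smooth $\Gamma(\rho_\varphi)\ge0$ that is not identically zero and is supported in $[E_0,(1-\delta)U_0]$, where $E_0\ge2U_1$. Once $\rho_\varphi\le E_0$, the equations are exactly those of Sec. II.

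With $\nabla U$ given by Eq. (8), the system is smooth on the closed region $y_j\ge0$ of the sphere. Each face $y_j=0$ is invariant, and finite field values correspond to the interior. Moreover

$$
\dot\rho=-H\big(3|v|^2+4\rho_r+3\rho_m\big),\qquad H\ge\sqrt{U_n/6}.
$$

Every solution therefore stays in a compact set and exists for all later times. By LaSalle's invariance principle [18], its limit set is connected and lies in the largest invariant set on which $\dot\rho=0$. On that set $v=0$, $\rho_f=0$ and $\nabla U=0$.

By Eq. (8) and linear independence, $y_j(\sqrt{U_j}-\sqrt Uy_j)=0$ there for $j\ge1$. These expressions sum to zero over $j=0,\dots,n$, so the same holds for $j=0$. Thus $y_j=\sqrt{U_j/U}$ on a nonempty set $I$ of indices, and $y_j=0$ elsewhere. There are finitely many such points. Hence *every solution tends to a de Sitter state with*

$$
\rho\to\sum_{j\in I}U_j .\tag{18}
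$$

We note also that $\dot\rho_\varphi=-(3H+\Gamma)|v|^2$. So $\rho_\varphi$ decreases strictly, unless the fields sit permanently at one of these points.

### D. Slow roll initial conditions

Put $D=\Lambda_0-U$ and fix $D_*$ with $5\Lambda_1\le D_*\le\delta U_0/2$. We start with $v=0$ and $\rho_f=0$ on the surface $D=D_*$.

These initial data form a simplex $\Sigma=\{s_j\ge0,\ \sum_{j=1}^ns_j=1\}$. To see this, write $y_0=\cos\vartheta$ and $y_j=\sqrt{s_j}\sin\vartheta$. As $\vartheta$ runs from $0$ to $\pi/2$, the potential first rises from $U_0$ and then decreases to a value at most $\Lambda_1$. Thus $D=D_*$ fixes a unique continuous $\vartheta(s)$, and $y_j=0$ exactly when $s_j=0$.

To estimate the length of inflation, note that $\sum_j(\sqrt{U_j}-\sqrt Uy_j)^2=D$. For $U\le U_0$, the triangle inequality then gives $\sqrt{UC_1}\le\sqrt D+\sqrt{\Lambda_1}\le2\sqrt D$. Equation (8) yields $|\nabla U|\le4\alpha D$, where $\alpha=\max_j|\alpha_j|$.

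As long as $D\le2D_*$, we have $\Gamma=0$ and $H\ge H_-=\sqrt{U_0/12}$. Consequently $|v|\le8\alpha D_*/(3H_-)$ and $|\dot D|/D\le4\alpha|v|$. The number $N$ of e-folds before $D$ doubles, and the slow roll parameter during this time, obey

$$
N\ge\frac{U_0\ln2}{128\,\alpha^2D_*},\qquad -\frac{\dot H}{H^2}\le\Big(\frac{16\,\alpha D_*}{U_0}\Big)^2 .\tag{19}
$$

The number $D_*$ may be as small as $5\Lambda_1$, which is the scale of early dark energy. For the physical hierarchy, all solutions in $\Sigma$ therefore inflate for as long as is needed.

## IV. Evolution through Early and Late Dark Energy

We shall now select a point of $\Sigma$ whose solution visits every flat region.

For $1\le k\le n-1$ put $E_k=(1-\delta)U_k$. For $0\le k\le n-1$ let $t_k$ be the time at which $\rho_\varphi=E_k$, with $t_k=\infty$ if this never happens. Write $a_k=a(t_k)$. Thus $t_0$ marks the end of particle creation, and $t_k$ the exit from the $k$-th early dark energy.

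Since $\rho_\varphi$ is strictly decreasing, each $t_k$ is a continuous map from $\Sigma$ to $(0,\infty]$. The initial energy is below $U_0$, so by Eq. (18) the final energy is at most $\Lambda_1<E_0$. Hence $t_0$ is finite on all of $\Sigma$, and $\rho_f(t_0)>0$. By compactness we can fix $r_0>0$ with $\rho_f(t_0)\ge r_0$ on $\Sigma$.

### A. The scalar energy density after an exit

Let $t\ge t_{k-1}$, so that $\Gamma=0$ and Eq. (15) applies. Suppose that $S_k^2\le\Lambda$ on $[t_{k-1},t]$. The field equations give

$$
\frac{d}{dt}\big[a^6(\rho_\varphi-\Lambda)\big]=6Ha^6(U-\Lambda),\qquad \frac{d}{dt}\big(a^3u\cdot v\big)=-a^3\,u\cdot\nabla U .\tag{20}
$$

From $\dot H=-(\rho+p)/4$ we have $-3H^2\le\dot H\le0$. Thus $a^3H$ is nondecreasing, and $\int^t a^3dt'\le a^3/(3H)$. Integrating the first identity, and then using Eq. (15) in the second, we get

$$
\begin{aligned}
\big[a^6(\rho_\varphi-\Lambda)\big]_{t_{k-1}}^t&\le6a^3H\int_{t_{k-1}}^ta^3(U-\Lambda)_+\,dt'\\
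&\le\frac{12\,a^3H}{\kappa\delta}\big[a^3u\cdot v\big]_{t_{k-1}}^t+2d_k\,a^6 .
\end{aligned}
$$

The quantity $a^6\rho_\varphi$ is nondecreasing, since its derivative is $6Ha^6U$. Both boundary values of $a^3|u\cdot v|$ are therefore at most $a^3\sqrt{2\rho_\varphi}$, evaluated at $t$. We obtain

$$
\rho_\varphi\le\Lambda+2d_k+E_{k-1}\Big(\frac{a_{k-1}}a\Big)^6+\epsilon\sqrt{\rho\,\rho_\varphi},\qquad \epsilon\equiv\frac{8\sqrt3}{\kappa\delta}.\tag{21}
$$

Now take $\Lambda=\Lambda_k$, and set $t_n=\infty$ and $E_n=U_n$. For $t_{k-1}\le t\le t_k$ we have the two bounds

$$
\begin{gathered}
\rho_\varphi\ge\max\Big\{E_k,\ E_{k-1}\Big(\frac{a_{k-1}}a\Big)^6\Big\},\\
\sqrt{\rho_\varphi}\le\Big[U_k+R_k+E_{k-1}\Big(\frac{a_{k-1}}a\Big)^6\Big]^{1/2}+\epsilon\sqrt\rho .
\end{gathered}\tag{22}
$$

So after each exit the scalar energy falls as $a^{-6}$, and then levels off between $(1-\delta)U_k$ and $(1+\delta/3)U_k$. The error in $\sqrt{\rho_\varphi/\rho}$ is at most $\epsilon$, however many e-folds pass.

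### B. Prescribing the early dark energy fractions

We ask that the $k$-th exit occur when the fluid density has a given value $r_k>0$. The dark energy fraction at that moment is then

$$
\Omega_k=\frac{E_k}{E_k+r_k},\qquad k=1,\dots,n-1 .\tag{23}
$$

We assume that one of the following two conditions holds for all these $k$:

$$
\text{(a)}\quad \Omega_k>4\epsilon^2\quad\text{and}\quad r_k\le r_{k-1}\Big(\frac{E_k}{6E_{k-1}}\Big)^{2/3};\qquad\qquad \text{(b)}\quad r_k<c\,r_{k-1}.\tag{24}
$$

The constant $c>0$ is defined below and depends only on the potential and the levels $E_k$. Case (b) places no restriction on the size of the exponents.

Define functions on $\Sigma$ by

$$
h_k(s)=\frac{\rho_f(t_k)}{r_k}\quad(0\le k\le n-1),\qquad h_n(s)=1,\tag{25}
$$

with $h_k=0$ when $t_k=\infty$. They are continuous, because $\rho_f\le U_0\exp[-3\sqrt{U_n/6}\,(t-t_0)]$ for $t\ge t_0$. Also $h_0\ge1$. We need a point at which $h_1=\dots=h_n$.

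Consider first the faces of $\Sigma$. If $s_n=0$, then $U\ge U_{n-1}>E_{n-1}$ at all times. Therefore

$$
s_n=0\quad\Longrightarrow\quad h_{n-1}=0 .\tag{26}
$$

On any other face one flat region is missing, and the corresponding exit comes too early. Precisely, for $1\le k\le n-1$,

$$
s_k=0,\quad h_{k-1}>0\quad\Longrightarrow\quad h_k>\min(1,h_{k-1}).\tag{27}
$$

To prove this, note that $t_{k-1}$ is finite, so the final energy is below $U_{k-1}$. Since $y_k=0$, the set $I$ in Eq. (18) contains only indices larger than $k$. The final energy is then at most $\Lambda_{k+1}<E_k$, and $t_k$ is finite.

In case (a), suppose that $h_k\le\min(1,h_{k-1})$. Since $a^4\rho_f$ is nondecreasing,

$$
\Big(\frac{a_{k-1}}{a_k}\Big)^4\le\frac{\rho_f(t_k)}{\rho_f(t_{k-1})}\le\frac{r_k}{r_{k-1}} .
$$

Also $\rho(t_k)\le E_k+r_k=E_k/\Omega_k$. We apply Eq. (21) at $t_k$ with $\Lambda=\Lambda_{k+1}$, and use $R_k\le\delta U_k/3\le E_k/3$. This gives

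$$
E_k\le\Big(\frac13+\frac16+\frac{\epsilon}{\sqrt{\Omega_k}}\Big)E_k<E_k ,\tag{28}
$$

which is impossible.

In case (b), consider all states with $y_k=0$, $\rho_\varphi=E_{k-1}$ and $\rho\le U_0$. They form a compact set, and each of them reaches $\rho_\varphi<E_k$ in finite time by the argument above. By continuous dependence on initial data, this takes at most $L$ e-folds, with one $L$ for all these states and all $k$. Set $c=e^{-4L}$. Then $\rho_f(t_k)\ge c\,\rho_f(t_{k-1})$, so $h_k>h_{k-1}$. This proves Eq. (27).

We now use the lemma of Knaster, Kuratowski and Mazurkiewicz [19]. It states that closed sets $K_1,\dots,K_n\subset\Sigma$ have a common point if every $s\in\Sigma$ belongs to some $K_j$ with $s_j>0$. We take

$$
K_j=\Big\{s\in\Sigma:\ h_j(s)=\min_{1\le i\le n}h_i(s)\Big\}.
$$

Given $s$, let $k$ be the smallest index attaining this minimum, so that $h_k\le1$.

- If $k=n$, then $h_{n-1}>1$, and Eq. (26) gives $s_n>0$.
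- If $k<n$, then $h_{k-1}>0$ and $h_{k-1}\ge h_k$. This follows from the choice of $k$, or from $h_0\ge1$ when $k=1$. Equation (27) then gives $s_k>0$.

The lemma thus provides a point at which $h_1=\dots=h_n=1$. By Eqs. (26) and (27), this point lies on no face, so it corresponds to finite field values. After $t_{n-1}$ the scalar energy is below $U_{n-1}$, and Eq. (18) leaves only $I=\{n\}$. We have established our main result.

> *Assume the hierarchy (9) and either condition in (24). Then there is a solution with finite fields that begins with the inflationary stage (19) and exits the $k$-th early dark energy with exactly the fraction $\Omega_k$, for every $k=1,\dots,n-1$. It tends to de Sitter space with energy density $U_n$, and it obeys the bounds (22) at all times after $t_0$.*

By continuity, an open set of initial data has the same sequence of epochs, with fractions as close to the $\Omega_k$ as we wish.

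### C. The range of the result

The second inequality in (a) requires the stiff remnant of one step to decay before the next exit. For $k\ge2$ and equal fractions, it reduces to $U_k\le U_{k-1}/36$.

For $k=1$ it requires the efficiency of particle creation, $r_0/E_0$, to exceed a number of order $(E_1/E_0)^{1/3}/\Omega_1$. This holds once the dark energy scales are small enough. Indeed, the evolution up to $t_0$ depends continuously on $U_1,\dots,U_n$ down to zero, so $r_0$ can be kept fixed in that limit.

As an example take $n=2$ and $\delta=1/2$. The first inequality in (a) becomes $\Omega_1>3072/\kappa^2$. The fraction $0.3$ found in Ref. [8] is thus reached without tunneling for $\kappa\ge102$, and the fraction $0.1$ for $\kappa\ge176$. The epoch of the exit is chosen independently through $U_1$. These values of $\kappa$ are sufficient, and we do not claim that they are optimal.

Equation (22) also protects nucleosynthesis and the matter era. Whenever the stiff remnant and the next flat region are negligible compared with $\rho$, the scalar fraction is at most about $\epsilon^2$.

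In case (b), the interval $[t_{k-1},t_k]$ lasts at least $\frac14\ln(r_{k-1}/r_k)$ e-folds. The same compactness argument bounds the number of e-folds needed to descend from $E_{k-1}$ to $(1+\delta)U_k$. So for arbitrary exponents there are solutions that stay as long as we wish near each of the heights $U_1,\dots,U_{n-1}$ in turn.

## V. Perturbations

With several light fields, the fractions $\Omega_k$ can acquire isocurvature fluctuations. These can be suppressed by aligning the exponents, an idea familiar from axion models [20]. In this section we work at leading order in slow roll and in the separate universe approximation [21]. We assume case (a) with $\Omega_1>16\epsilon^2$, and take

$$
\alpha_j=j\kappa\,u+\gamma\,\omega_j,\qquad 0<\gamma\le1 .\tag{29}
$$

Here $\omega_1=0$, and $u,\omega_2,\dots,\omega_n$ are orthonormal. The number $\epsilon$ does not depend on $\gamma$.

We first check that $r_0$ can also be chosen independently of $\gamma$. Equations (16) and (17) remain smooth at $\gamma=0$, and they have no rest point with $E_0\le U\le\Lambda_0-D_*$. For $U\le(1-\delta)U_0$ this follows from Eq. (15). For larger $U$, Eq. (14) and $C_1\ge1-U/U_0$ give $G_1\ge\Lambda_1$, which outweighs the other terms in Eq. (13). Hence $t_0$ is finite and continuous on $\Sigma\times[0,1]$, and $\rho_f(t_0)$ has a positive minimum there.

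The solutions of Sec. IV therefore exist for every $\gamma$, with the same $\Omega_k$. Their exit times are bounded uniformly in $\gamma$, because $\rho_f(t_k)=r_k$.

A fluctuation $\delta\varphi_\perp$ orthogonal to $u$ changes $\ln x_j$ only by $\gamma\,\omega_j\cdot\delta\varphi_\perp$. On a fixed time interval, the flow has derivatives bounded uniformly in $\gamma$. The resulting perturbations of all the densities are therefore $O(\gamma)$. As $\gamma\to0$, only the adiabatic fluctuation of $q=u\cdot\varphi$ survives.

Next we identify the potential during inflation. If $y_1\le1/5$ throughout $[t_0,t_1]$, then

$$
S_1^2\le\tfrac{2}{25}U_1+2\Lambda_2\le\Lambda_2+\tfrac14E_1 .
$$

This adds $1/4$ to the bracket in Eq. (28), which is still a contradiction because $\Omega_1>16\epsilon^2$. So at some time $X\equiv x_1/x_0>1/5$ and $x_j/x_1<5$.

Along the solution $x_j/x_1\propto X^{j-1}$, up to corrections that vanish with $\gamma$. Thus $x_j/x_1\lesssim5(5X)^{j-1}$. During inflation $X\propto e^{\kappa q}$ is small, and

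$$
U=U_0\Big[1-X^2+O(X^4)+O\big(X\sqrt{U_1/U_0}\big)\Big].\tag{30}
$$

Reference [5] kept only the term linear in $X$. For the physical hierarchy that term is negligible, so the values of the exponents deduced there do not constrain our $\kappa$.

The slow roll equation $dq/d\ln a=-2U_{,q}/U$ gives $X^2=1/(8\kappa^2N_*)$ at $N_*$ e-folds before the end of inflation. The slow roll parameters are $(U_{,q}/U)^2=1/(16\kappa^2N_*^2)$ and $2U_{,qq}/U=-1/N_*$. Hence

$$
n_s\simeq1-\frac2{N_*},\qquad r\simeq\frac1{\kappa^2N_*^2},\qquad \mathcal P_S\simeq\frac{\kappa^2N_*^2\,U_0}{6\pi^2}.\tag{31}
$$

For $N_*=60$ we have $n_s\simeq0.967$ and a negligible tensor-to-scalar ratio $r$. This agrees with Planck [22]. It lies somewhat more than two standard deviations below the value $0.974\pm0.003$ obtained when ACT and DESI data are added [23].

## VI. Conditions for Canonical Dust at All Densities

We now explain why $\psi$ was made independent. Suppose instead that it is a function of $\varphi$, as in Ref. [5]. Then Eq. (5) reads

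$$
W=Az-Bz^2,\qquad A=\frac{V_1-M_1}{b\,e^\psi},\qquad B=\frac{\chi_2(V_2+M_2)}{b^2e^{2\psi}}>0 ,\tag{32}
$$

and $z$ is the only auxiliary variable. Let a prime denote $z\,\partial_z$. Put $\rho_m=\nu m$ and $\beta=m'/m$. The constraint is

$$
W'+\beta\rho_m=0 .\tag{33}
$$

We call a root *regular* if $\Delta\equiv W''+\nu m''\ne0$. This is the condition for the implicit function theorem to determine $z$ smoothly in terms of $\nu$ and $\varphi$.

Apart from the scalar kinetic terms, the source of gravity is a fluid with energy density $W+\rho_m$ and pressure $-W$. At fixed $\varphi$, Eq. (33) gives $d(W+\rho_m)/d\nu=m$ and $d\ln z/d\nu=-m'/\Delta$. The sound speed of short waves is therefore

$$
c_s^2=-\frac{\beta^2\rho_m}{\Delta}.\tag{34}
$$

For the mass function (5) we have $m''=m/4$ and $\beta=(z-1)/[2(z+1)]$, so $|\beta|<1/2$. Since $W''=3W'-2W$, the constraint gives

$$
\Delta=\big(\tfrac14-3\beta\big)\rho_m-2W .\tag{35}
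$$

In the screened state of Refs. [5,7] one has $\beta\simeq0$ and $\rho_m\gg|W|$, so $\Delta>0$. A continuous solution that stays regular keeps this sign.

Accelerated expansion requires $2W>\rho_m$. Equation (35) then gives $0<\Delta<-3(\beta+\frac14)\rho_m$. Hence $\beta<-1/4$, and

$$
c_s^2<-\frac{\beta^2}{3\left(|\beta|-\frac14\right)}<-\frac13 ,\tag{36}
$$

where the last step is $(|\beta|-\frac12)^2>0$. We conclude:

> *With the coupling of Ref. [5], a regular solution that has a screened matter era can accelerate only if the screening is lost and $c_s^2<-1/3$.*

This gradient instability resembles the adiabatic instability of coupled dark energy [24].

The $\Lambda$CDM solutions of Ref. [5] escape Eq. (36) only because they are not regular. They have $\beta=0$ and $W=U$, so $\Delta$ vanishes at $\rho_m=8U$. For $\Omega_{m0}=0.3$ this happens at redshift $1.65$.

To see the effect of this degeneracy, put $z_0=A/2B$ and write Eq. (33) as

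$$
\rho_m\,(z-1)=4Bz(z+1)(z-z_0).
$$

Those solutions have $z=z_0=1$ and $B=U$. For any $0<z_0<1$, a root with $z>1$ has $\rho_m>8B$, and a root with $z<1$ has $\rho_m<8B$. An arbitrarily small decrease of $z_0$ thus leaves no root at $\rho_m=8B$.

Finally, we ask whether another coupling could do better. Replace the measure in Eq. (3) by $\Phi_1e^{-\psi/2}F(z)$. This is scale invariant for any $F$ and gives $m\propto z^{-1/2}F(z)$. We impose three requirements:

- The mass $m$ is positive and analytic for $z>0$.
- There is a decoupling point $z_*$ at which $m_z=0$.
- All roots are regular whatever the potentials, that is, for all $A,B>0$ and $\nu\ge0$.

At a root, $\Delta=z^2(\nu m_{zz}-2B)$. If $zm_{zz}>(m_z)_+$ at some $z$, the choice $\nu=1$, $2B=m_{zz}$, $A=zm_{zz}-m_z$ gives a degenerate root. So $zm_{zz}\le(m_z)_+$ everywhere.

If $m_z$ were negative at some point, it could then never increase again, and $m$ would become negative. Hence $m_z\ge0$, and $m_z/z$ is nonincreasing. It follows that $m_z=0$ for all $z\ge z_*$, and by analyticity $m$ is constant. Conversely, a constant mass gives $\Delta=-2Bz^2\neq0$.

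> *The only coupling with these three properties is $F\propto\sqrt z$, for which the dust measure is the geometric mean $(\Phi_1\sqrt{-g})^{1/2}$.*

This is minimal coupling to the Einstein frame metric. It is exactly what results from eliminating the auxiliary field $\psi$ in Eq. (3).

## VII. Discussion

We have shown that the flat regions of the scale invariant multi-field TMT are joined by classical solutions. For two fields, this supplies the connection between inflation, early dark energy and late dark energy that was left open in Ref. [5], without the tunneling used in Ref. [8]. For $n$ fields, one solution realizes $n-1$ early epochs with independently prescribed fractions.

The dust is canonical along the whole solution, and its mass is the same in every flat region. The original screening mechanism cannot provide this with a regular constraint. That conclusion concerns dust treated as a fluid of smooth density, as in Refs. [5,7].

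The results have several limitations. The fractions $\Omega_k$ are selected by the initial point in $\Sigma$, so the timing of early dark energy is accommodated rather than explained. Particle creation is modeled by a friction term, and we have not fitted the ratio of dust to radiation. Isocurvature modes are controlled only for nearly aligned exponents, and we have not estimated how small $\gamma$ must be. For orthogonal exponents our result concerns the background alone. Whether these histories relieve the $H_0$ tension must be decided by a full comparison with CMB and BAO data.

## References

[1] V. Poulin, T. L. Smith, T. Karwal and M. Kamionkowski, Phys. Rev. Lett. **122**, 221301 (2019).

[2] P. J. E. Peebles and A. Vilenkin, Phys. Rev. D **59**, 063505 (1999).

[3] E. I. Guendelman, arXiv:gr-qc/9901067; arXiv:gr-qc/0004011.

[4] E. Guendelman, R. Herrera, P. Labraña, E. Nissimov and S. Pacheva, arXiv:1408.5344.

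[5] E. Guendelman, R. Herrera and D. Benisty, arXiv:2201.06470.

[6] E. Guendelman and R. Herrera, arXiv:2301.10274.

[7] E. I. Guendelman and A. B. Kaganovich, arXiv:0704.1998.

[8] E. Guendelman, R. Herrera and P. Labraña, arXiv:2507.17095.

[9] F. Niedermann and M. S. Sloth, arXiv:1910.10739.

[10] S. Dodelson, M. Kaplinghat and E. Stewart, Phys. Rev. Lett. **85**, 5276 (2000).

[11] M. Kamionkowski, J. Pradler and D. G. E. Walker, Phys. Rev. Lett. **113**, 251302 (2014).

[12] S. X. Tian and Z.-H. Zhu, arXiv:2106.14002.

[13] S. Nojiri, S. D. Odintsov and D. Sáez-Chillón Gómez, arXiv:2304.08255.

[14] W. Giarè and J. Sakstein, arXiv:2605.26116.

[15] B. R. Dinda and R. Maartens, arXiv:2611.26230.

[16] A. Sengupta, D. Stojkovic and A. G. Riess, arXiv:2609.11907.

[17] A. Albrecht, P. J. Steinhardt, M. S. Turner and F. Wilczek, Phys. Rev. Lett. **48**, 1437 (1982).

[18] J. P. LaSalle, IRE Trans. Circuit Theory **7**, 520 (1960).

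[19] B. Knaster, C. Kuratowski and S. Mazurkiewicz, Fund. Math. **14**, 132 (1929).

[20] J. E. Kim, H. P. Nilles and M. Peloso, arXiv:hep-ph/0409138.

[21] D. Wands, K. A. Malik, D. H. Lyth and A. R. Liddle, Phys. Rev. D **62**, 043527 (2000).

[22] Planck Collaboration, arXiv:1807.06211.

[23] T. Louis *et al.* (ACT Collaboration), arXiv:2503.14452.

[24] R. Bean, É. É. Flanagan and M. Trodden, arXiv:0709.1128.
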